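\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Finite variation is the threshold for Monroe's embedding\\ in the Brownian filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Monroe, every semimartingale is a time change of a Brownian motion, provided the stopping times may use extra randomness. We determine which summability of the jumps makes this randomness unnecessary for semimartingales without a continuous martingale part. Every process of finite variation is a time change of Brownian motion in its own filtration, and the clock can start at zero exactly when the process starts at zero and has a trivial germ field. When the variation is bounded, the clock has moments of all orders below $1/2$, and this exponent is optimal. Nothing weaker than summable jumps is enough: for each gauge $\varphi$ with $\liminf_{x\downarrow0}\varphi(x)/x=0$, we construct a pure jump martingale with $\sum\varphi(|\Delta X|)<\infty$ which has no such embedding.
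\end{abstract}

\section{Introduction}

Let $B$ be a real Brownian motion on a complete probability space $(\Omega,\cF,\PP)$, and let $\FF=(\cF_u)_{u\ge0}$ be its augmented natural filtration. This article is concerned with the processes which can be obtained by observing $B$ along an increasing family of $\FF$-stopping times. For a single stopping time, this is Skorokhod's problem, and the randomization in the original solution was removed long ago, see e.g.\ Dubins \cite{dubins} and the survey of Ob\l\'oj \cite{obloj}. For a whole process, Monroe proved that every right-continuous martingale is a time change of Brownian motion by minimal stopping times \cite{monroe72}, and that the time changes of Brownian motion are exactly the semimartingales \cite{monroe78}. Both theorems allow a filtration larger than $\FF$.

Recently, Vidmar and Warren \cite{vw} asked when the enlargement can be avoided. They study \emph{regenerative} time changes, which start afresh at every instant. They prove that a L\'evy process with a Brownian component has no regenerative embedding in $\FF$ unless it is a multiple of Brownian motion, and they give examples, including stable processes with one-sided jumps, which do have one. Their proof belongs to the circle of ideas on non-Brownian filtrations developed by Tsirelson \cite{tsirelson} and by Barlow, \'Emery, Knight, Song and Yor \cite{beksy}. We consider the question with no restriction on the time change, and we look for the property of the paths which guarantees a positive answer whatever the law.

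\subsection{Main setup and contributions}

A \emph{time change} is a nondecreasing, right-continuous family $\tau=(\tau_t)_{t\ge0}$ of a.s.\ finite $\FF$-stopping times. A c\`adl\`ag process $X$ is \emph{embeddable} if
\begin{equation}\label{emb}
(B_{\tau_t})_{t\ge0}\quad\text{has the law of}\quad X
\end{equation}
for some time change $\tau$. We answer three questions.
\begin{enumerate}
\item[(i)] Which processes of finite variation are embeddable, and which of them with $\tau_0=0$?
\item[(ii)] How integrable can the clock $\tau$ be?
\item[(iii)] Does any weaker summability of the jumps ensure embeddability?
\end{enumerate}

Theorem \ref{main} answers (i). All such processes are embeddable, and $\tau_0=0$ is possible if, and only if, $X_0=0$ and the germ field of $X$ is trivial. The construction has three steps.
\begin{enumerate}
\item A copy of $X$ is built from early increments of $B$, so that each of its values is known before $B$ has to visit it.
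\item We wait until $B$ has visited, in the right order, the values of this copy on a dyadic grid. This gives a skeleton of hitting times.
\item Refining the grid can only delay the skeleton. It therefore converges almost surely, and the limit consists of $\FF$-stopping times. A weak limit would not have this property in general.
\end{enumerate}
For one value instead of a path, the first two steps are the solution of Skorokhod's problem attributed to Doob, see \cite{obloj}. To start the clock at zero, we use a form of Vershik's lacunary isomorphism theorem \cite{vershik}.

For a process started at zero with bounded variation, this clock has moments of every order $p<1/2$. Theorem \ref{nominimal} answers (ii) by exhibiting a martingale of total variation at most one for which every embedding has $\EE\tau_1^{1/2}=\infty$. For this martingale, the conclusion of \cite{monroe78} holds in $\FF$ and that of \cite{monroe72} does not.

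The answer to (iii) is negative. Theorem \ref{negative} starts from any pure jump L\'evy martingale of infinite variation with jumps in $(0,1]$, and produces a bounded martingale transform of it which is not embeddable. As a consequence (Corollary \ref{threshold}), the conditions
\begin{equation}\label{gauge}
[X]^c=0,\qquad \sum_{s\le t}\varphi(|\Delta X_s|)<\infty\quad\text{a.s.\ for every }t
\end{equation}
imply that a semimartingale $X$ is embeddable if, and only if, $\liminf_{x\downarrow0}\varphi(x)/x>0$.

For the negative result, it would not be enough to check that the filtration of $X$ is not Brownian. Time changes do not preserve Brownian filtrations, see \'Emery and Schachermayer \cite{es}. Moreover, $\cF_{\tau_t}$ may contain information on the future of $X$, and in Step 1 above it does. All we know is that $X$ remains a semimartingale in $(\cF_{\tau_t})$, and the proof has to work with that alone.

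\subsection{Applications and scope}

Theorem \ref{main} applies to every L\'evy process of bounded variation, with no assumption on the drift or on the shape of the L\'evy measure. Hence the question in the title of \cite{vw} has a positive answer for this whole class, and the pair formed by the clock and the process can be given stationary independent increments (Corollary \ref{levy}).

These embeddings are not regenerative, and we do not decide the regenerative problem left open in \cite{vw}. Nor do we describe all the embeddable laws of infinite variation. In particular, we do not know whether every pure jump L\'evy process of unbounded variation is embeddable.

Section \ref{skeleton} introduces the skeleton and proves its convergence. Section \ref{fv} treats processes of finite variation, and Section \ref{beyond} those of infinite variation. Two auxiliary lemmas are proved in the Appendix.

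\subsection{Notation}

We write $V_t(x)$ for the total variation of a c\`adl\`ag path $x$ on $[0,t]$, and \emph{finite variation} means that $V_t(x)<\infty$ for all $t$. The \emph{germ field} of $X$ is $\bigcap_{t>0}\sigma(X_s;s\le t)$. We set $B^*(u):=\sup_{v\le u}|B_v|$, and $\mathbb{D}$ is the set of nonnegative dyadic rationals. Equalities between random variables hold almost surely.

Given a time change $\tau$, we put $\GG:=(\cF_{\tau_t})_{t\ge0}$. We use the following standard facts, see e.g.\ \cite[Chap.~X]{jacod}. The filtration $\GG$ satisfies the usual conditions, and $B_\tau$ is a $\GG$-semimartingale. If $S$ is a $\GG$-stopping time, then $\tau_S$ is an $\FF$-stopping time, with $\tau_\infty:=\infty$. If $K$ is $\FF$-predictable, then $(K_{\tau_{t-}})_{t>0}$ is $\GG$-predictable.

\section{The hitting-time skeleton of a path}\label{skeleton}

Throughout this section, $\beta:[0,\infty)\to\{0\}\cup\{4^{-m};m\ge0\}$ is a deterministic nondecreasing function.

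\begin{definition}
A c\`adl\`ag process $\xi$ on $\Omega$ is \textbf{announced by} $\beta$ if $\xi_t$ is $\cF_{\beta(t)}$-measurable for every $t\ge0$.
\end{definition}

Let $\xi$ be announced by $\beta$, and let $H(s,y):=\inf\{u\ge s;B_u=y\}$. For $k\ge0$, we set $T^k_0:=H(\beta(0),\xi_0)$ and
\begin{equation}\label{times}
S^k_n:=T^k_{n-1}\vee\beta(n2^{-k}),\qquad T^k_n:=H\big(S^k_n,\xi_{n2^{-k}}\big);\quad n\ge1.
\end{equation}
The target $\xi_{n2^{-k}}$ is $\cF_{S^k_n}$-measurable. Hence these are finite $\FF$-stopping times, and $B_{T^k_n}=\xi_{n2^{-k}}$.

\begin{lemma}\label{monotone}
We have $T^k_n\le T^{k+1}_{2n}$ for all $k,n\ge0$.
\end{lemma}
\begin{proof}
There is equality for $n=0$. If the inequality holds for $n-1$, then $T^k_{n-1}\le T^{k+1}_{2n-2}\le T^{k+1}_{2n-1}$, so $S^k_n\le S^{k+1}_{2n}$. The two targets are the same, and $H(\cdot,y)$ is nondecreasing.
\end{proof}

We may therefore define $\FF$-stopping times, nondecreasing in $t$ and a priori possibly infinite, by
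\[
\sigma_t:=\lim_{k\to\infty}T^k_{t2^k};\quad t\in\mathbb{D}.
\]

\subsection{Convergence of the skeleton}

Suppose from now on that $\xi$ has finite variation, and set
\[
K_t:=V_t(\xi)+2\sum_{m:\,4^{-m}\le\beta(t)}B^*(4^{-m}).
\]
By scaling, the full series $\sum_m B^*(4^{-m})$ converges a.s.\ and in every $L^q$, $q<\infty$.

\begin{lemma}\label{tight}
For $t\in\mathbb{D}$, $c,r>0$ and $0<p<1/2$,
\begin{align}
\PP\{\sigma_t>\sigma_0+\beta(t)+r\}&\le\PP\{K_t>c\}+c/\sqrt r,\label{tail}\\
\EE\big(\sigma_t-\sigma_0-\beta(t)\big)_+^p&\le C_p\,\EE K_t^{2p}.\label{moment}
\end{align}
\end{lemma}
\begin{proof}
Fix $k$ such that $N:=t2^k$ is an integer, and drop the superscript $k$. Let $d_n$ and $e_n$ be the modulus and the sign of $\xi_{n2^{-k}}-B_{S_n}$. The process
\[
W_u:=\sum_{n=1}^Ne_n\big(B_{u\wedge T_n}-B_{u\wedge S_n}\big)
\]
is a continuous local martingale with $\langle W\rangle_\infty=\sum_{n\le N}(T_n-S_n)$ and $\sup_uW_u=\sum_{n\le N}d_n$. The nonempty intervals $(T_{n-1},S_n]$, $n\le N$, are disjoint subsets of $[0,\beta(t)]$. Thus
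\begin{equation}\label{TN}
T_N\le\sigma_0+\beta(t)+\langle W\rangle_\infty.
\end{equation}
Next,
\[
d_n\le|\xi_{n2^{-k}}-\xi_{(n-1)2^{-k}}|+|B_{S_n}-B_{T_{n-1}}|.
\]
The last term vanishes unless $T_{n-1}<S_n=4^{-m}$ for some $m$. This happens at most once for each $m$, and the term is then at most $2B^*(4^{-m})$. Consequently $\sup_uW_u\le K_t$.

By the Dambis--Dubins--Schwarz theorem,
\[
\PP\{\langle W\rangle_\infty>r,\ K_t\le c\}\le\PP\Big\{\sup_{v\le r}B_v\le c\Big\}\le c/\sqrt r.
\]
Together with (\ref{TN}) and Lemma \ref{monotone}, this gives (\ref{tail}).

For (\ref{moment}), we use the one-sided maximal inequality, cf.\ Burkholder \cite{burkholder}. Stop $W$ when it leaves $(-x,x)$. By optional stopping, it leaves through $-x$ with probability at most $\EE[K_t\wedge x]/x$. It leaves through $x$ only if $K_t\ge x$. Hence
\[
\PP\{\sup_u|W_u|\ge x\}\le2\,\EE[K_t\wedge x]/x.
\]
Integrating against $2p\,x^{2p-1}dx$, we get $\EE\sup_u|W_u|^{2p}\le2(1-2p)^{-1}\EE K_t^{2p}$. The Burkholder--Davis--Gundy inequality, (\ref{TN}) and monotone convergence yield (\ref{moment}).
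\end{proof}

\begin{proposition}\label{trace}
Let $\xi$ be a process of finite variation announced by $\beta$. Then
\[
\tau_t:=\inf\{\sigma_s;\ s\in\mathbb{D},\ s>t\};\quad t\ge0,
\]
is a time change and $B_\tau=\xi$. If $\beta(0+)=0$ and $\xi_0=0$, then $\tau_0=0$.
\end{proposition}
\begin{proof}
Letting $r\to\infty$ and then $c\to\infty$ in (\ref{tail}), we see that every $\sigma_s$ is finite. Since $\FF$ is right-continuous, $\tau$ is a time change. The continuity of $B$ gives $B_{\sigma_s}=\xi_s$ for $s\in\mathbb{D}$, and the right-continuity of $\xi$ then gives $B_{\tau_t}=\xi_t$ for all $t$.

Under the additional assumptions, $\sigma_0=0$ and $K_s\to0$ a.s.\ as $s\downarrow0$. By (\ref{tail}), $\PP\{\tau_0>2r\}\le c/\sqrt r$ for all $c,r>0$, so $\tau_0=0$.
\end{proof}

\begin{remark}\label{clock}
When $\beta\equiv1$, the law of the clock is explicit. In this case $S^k_n=T^k_{n-1}$, and $\xi$ is $\cF_{\sigma_0}$-measurable. Given $\cF_{\sigma_0}$, the differences $T^k_n-T^k_{n-1}$ are independent Brownian passage times. The variations of $\xi$ along the dyadic grids increase to its total variation, which is right-continuous in time. Hence $\tau_0=\sigma_0$, the increments of $\tau$ are conditionally independent given $\cF_{\tau_0}$, and
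\[
\EE\big[e^{-\lambda(\tau_t-\tau_s)}\,\big|\,\cF_{\tau_0}\big]=\exp\big(-\sqrt{2\lambda}\,(V_t(\xi)-V_s(\xi))\big);\quad s\le t,\ \lambda>0.
\]
\end{remark}

\section{Embedding of finite variation processes}\label{fv}

\begin{theorem}\label{main}
Let $X$ be a c\`adl\`ag process of finite variation.
\begin{enumerate}
\item[(a)] $X$ is embeddable.
\item[(b)] $X$ is embeddable with $\tau_0=0$ if, and only if, $X_0=0$ and the germ field of $X$ is trivial.
\item[(c)] If $0<p<1/2$ and $\EE(|X_0|+V_t(X))^{2p}<\infty$ for all $t$, then the time changes in (a) and (b) can be chosen so that $\EE\tau_t^p<\infty$ for all $t$.
\end{enumerate}
\end{theorem}

For part (b), we need to generate the initial segments of $X$ from an independent sequence. The next lemma is a form of Vershik's theorem \cite{vershik}.

\begin{lemma}\label{coding}
Let $X$ be a c\`adl\`ag process with a trivial germ field, and let $(U_n)_{n\ge0}$ be independent uniform variables. There exist $\infty=t_0>t_1>t_2>\cdots$, decreasing to zero, and a process $\xi$ with the law of $X$, such that $\xi_{\cdot\wedge t_n}$ is a.s.\ a measurable function of $(U_m)_{m\ge n}$ for each $n\ge0$.
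\end{lemma}
\begin{proof}
The proof is given in Section \ref{appcoding}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:}
(a) The Skorokhod space is Polish, so there is a Borel map $f$ such that $\xi:=f(B_1)$ has the law of $X$. Apply Proposition \ref{trace} with $\beta\equiv1$.

(b) If $\tau_0=0$, then $B_{\tau_0}=0$, and the germ field of $B_\tau$ is contained in $\bigcap_{t>0}\cF_{\tau_t}=\cF_0$, which is trivial. Conversely, let $U_n$ be the uniform variable obtained by applying to $B_{4^{-n}}-B_{4^{-n-1}}$ its own distribution function. Take $(t_n)$ and $\xi$ from Lemma \ref{coding}, and set
\[
\beta(0):=0,\qquad\beta(t):=4^{-n}\quad\text{for }t_{n+1}<t\le t_n.
\]
The sequence $(U_m)_{m\ge n}$ is $\cF_{4^{-n}}$-measurable, so $\xi$ is announced by $\beta$. Since $\beta(0+)=0$, Proposition \ref{trace} gives an embedding with $\tau_0=0$.

(c) In case (b), $\sigma_0=0$. In case (a), $\sigma_0-1$ is a passage time over the distance $|\xi_0-B_1|$, so $\EE\sigma_0^p\le1+C_p\EE|\xi_0-B_1|^{2p}$. In both cases $\tau_t\le\sigma_s$ for any dyadic $s>t$, and (\ref{moment}) applies. \qed

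\begin{corollary}\label{levy}
Every L\'evy process of bounded variation is embeddable with $\tau_0=0$. It also has an embedding for which $(\tau_t-\tau_0,B_{\tau_t})_{t\ge0}$ is a bivariate L\'evy process in its own filtration.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{main}(b) and Blumenthal's zero-one law. The second follows from Remark \ref{clock}, because $(V(X),X)$ has stationary independent increments.
\end{proof}

\subsection{Optimality of the exponent $1/2$}

If $B_T$ is integrable and centered, then the stopping time $T$ is minimal if, and only if, $B_{\cdot\wedge T}$ is uniformly integrable \cite{monroe72}. The latter holds whenever $\EE T^{1/2}<\infty$. The next result shows that neither property can be added to Theorem \ref{main}.

\begin{theorem}\label{nominimal}
There is a martingale $X$ with $X_0=0$, total variation at most one and a trivial germ field, such that $B_{\cdot\wedge\tau_1}$ fails to be uniformly integrable for every time change $\tau$ satisfying (\ref{emb}). In particular, $\tau_1$ is never minimal and $\EE\tau_1^{1/2}=\infty$.
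\end{theorem}

The Markov chain below is a variant of an example of Tsirelson, presented by Ceillier and Leuridan \cite{cl}. The comparison of two correlated copies is the method of \cite{tsirelson}. Here the two copies run on different clocks, and we deal with this by conditioning at the later one.

\begin{proof}
\textbf{STEP 1:} For $j\ge2$, let $F_j$ be the field with $q_j:=2^{2^j}$ elements. Since $q_{j+1}^2=q_j^4$, we can fix a bijection $\theta\mapsto P_\theta$ from $F_{j+1}^2$ onto the polynomials over $F_j$ of degree at most three. Consider the sequences $(\Theta_j)_{j\ge2}$, $\Theta_j\in F_j^2$, such that
\begin{equation}\label{chain}
\Theta_j=\big(\eta_j,P_{\Theta_{j+1}}(\eta_j)\big),\quad\text{with $\eta_j$ uniform on $F_j$ and independent of $(\Theta_i)_{i>j}$.}
\end{equation}
This transition takes the uniform law on $F_{j+1}^2$ to the uniform law on $F_j^2$. So the laws satisfying (\ref{chain}) form a nonempty set, which is convex and compact. We choose an extreme point. Conditioning on a tail event preserves (\ref{chain}), so the tail field of $(\Theta_j)$ is trivial.

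Identify $F_j$ with $\{-1,1\}^{2^j}$ as a set. Fix $2^j$ times in $(2^{-j-1},2^{-j}]$ and an injective map $m_j:F_{j+1}^2\to(0,4^{-j}]$. At the $l$-th of these times, let $X$ jump by $m_j(\Theta_{j+1})\eta_j(l)$, and let $X$ be the sum of its jumps. This is a martingale of total variation at most one. Its jumps in $(2^{-j-1},2^{-j}]$ determine $\Theta_{j+1}$ and $\eta_j$, and therefore $\Theta_j$. Its germ field is the tail field of $(\Theta_j)$.

\textbf{STEP 2:} Suppose that $\tau$ satisfies (\ref{emb}) and that $B_{\cdot\wedge\tau_1}$ is uniformly integrable. Then $B_\tau$ is a $\GG$-martingale on $[0,1]$. We read $(\Theta_j,\eta_j)$ off $B_\tau$ and put $\rho_j:=\tau_{2^{-j}}$, so that $\Theta_j$ is $\cF_{\rho_j}$-measurable. The modulus of each jump is known at the preceding jump time, so its sign is conditionally fair. It follows that $\eta_j$ is uniform given $\cF_{\rho_{j+1}}$.

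Let $\tilde B$ be an independent Brownian motion, let $0<r<1$, and set $B':=rB+\sqrt{1-r^2}\,\tilde B$. Primes denote the same functionals evaluated at $B'$. Both $B$ and $B'$ are Brownian motions in the filtration $\hat\FF$ of $(B,\tilde B)$. By predictable representation, the martingales of their own filtrations are $\hat\FF$-martingales. Hence $\eta_j$ is uniform given $\hat\cF_{\rho_{j+1}}$.

On the event $\{\rho'_{j+1}\le\rho_{j+1}\}\in\hat\cF_{\rho_{j+1}}$, both $\Theta_{j+1}$ and $\Theta'_{j+1}$ are $\hat\cF_{\rho_{j+1}}$-measurable. If they differ and $\Theta_j=\Theta'_j$, then $\eta_j$ is one of the at most three roots of $P_{\Theta_{j+1}}-P_{\Theta'_{j+1}}$. On the complementary event we exchange the copies. Therefore
\[
\PP\{\Theta_j=\Theta'_j,\ \Theta_{j+1}\ne\Theta'_{j+1}\}\le6/q_j.
\]

\textbf{STEP 3:} Nelson's inequality \cite{nelson} states that $\EE[f(B)g(B')]\le\|f\|_{1+r}\|g\|_{1+r}$. It gives
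\[
\PP\{\Theta_j=\Theta_j'\}\le\PP\{\eta_j=\eta'_j\}\le q_j^{1-2/(1+r)}\to0\quad\text{as }j\to\infty.
\]
With Step 2, we obtain $\PP\{\Theta_2=\Theta'_2\}\le\sum_{j\ge2}6/q_j<1/2$ for every $r<1$. But this probability tends to one as $r\uparrow1$, because the Ornstein--Uhlenbeck semigroup is strongly continuous in $L^2$. This is a contradiction.
\end{proof}

\section{Pure jump martingales of infinite variation}\label{beyond}

In this section, $\nu$ is a measure on $(0,1]$ such that
\begin{equation}\label{nu}
\int x^2\,\nu(dx)<\infty,\qquad\int x\,\nu(dx)=\infty,
\end{equation}
and $Z$ is the centered L\'evy process with L\'evy measure $\nu$ and no Brownian part. We set
\[
L_t:=-\inf_{s\le t}Z_s,\qquad R_t:=Z_t+L_t,\qquad\cZ:=\{t\ge0;R_t=0\}.
\]
As $Z$ has no negative jumps, $L$ is continuous, and $dL$ is carried by $\cZ$. Since $Z$ has unbounded variation, it enters both open half-lines immediately, see \cite[Chap.~VII]{bertoin}. Thus $L_1>0$. Also $R_t>0$ a.s.\ for each $t>0$, because $R_t$ has the law of $\sup_{s\le t}Z_s$. So $\cZ$ is Lebesgue-null and, by the compensation formula, $R$ never jumps from zero. It follows that $\cZ$ is closed and that $R$ is continuous at each of its points.

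We give the excursion intervals $(g,d)$ of $R$ independent labels, uniform on $\{1,2,3\}$. Let $Q_i$ be the union of the intervals $(g,d]$ with label $i$, and define
\begin{equation}\label{X}
R^i:=R\one_{Q_i},\qquad X:=\sum_{i=1}^3c_iR^i,\qquad(c_1,c_2,c_3):=(1,2,-3).
\end{equation}
The triple $(R^1,R^2,R^3)$ is a pure jump analogue of Walsh's Brownian motion \cite{bpy}.

\begin{theorem}\label{negative}
Assume (\ref{nu}). Then the process (\ref{X}) is the square-integrable, purely discontinuous martingale
\begin{equation}\label{transform}
X_t=\sum_{i=1}^3c_i\int_0^t\one_{Q_i}(s)\,dZ_s,
\end{equation}
and it is not embeddable.
\end{theorem}

\begin{corollary}\label{threshold}
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\varphi(0)=0$. All semimartingales satisfying (\ref{gauge}) are embeddable if, and only if, $\liminf_{x\downarrow0}\varphi(x)/x>0$.
\end{corollary}
\begin{proof}
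If the lower limit is positive, then (\ref{gauge}) makes the jumps locally summable. Subtracting them leaves a continuous semimartingale with zero quadratic variation. So $X$ has finite variation, and Theorem \ref{main} applies.

Otherwise, choose distinct $x_n\in(0,2^{-n}]$ with $\varphi(3x_n)\le2^{-n}x_n$, $n\ge1$. The measure $\nu:=\sum_nx_n^{-1}\delta_{x_n}$ satisfies (\ref{nu}). The martingale of Theorem \ref{negative} has $|\Delta X|\le3\Delta Z$, so $\EE\sum_{s\le t}\varphi(|\Delta X_s|)\le t$.
\end{proof}

\begin{remark}
With $\varphi(x)=x/\log(e+1/x)$, we obtain a martingale which is not embeddable although $\sum_{s\le t}|\Delta X_s|^p<\infty$ for every $p>1$.
\end{remark}

\subsection{Proof of Theorem \ref{negative}}

We first express the labels and $L$ in terms of the path of $X$, so that they are available for any process with the same law. For $\varepsilon>0$ and $i\in\{1,2,3\}$, let $D_0:=0$ and
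\[
S_n:=\inf\{t>D_{n-1};R^i_t>\varepsilon\},\qquad D_n:=\inf\{t>S_n;R_t=0\};\quad n\ge1.
\]
Only finitely many of these times lie in a bounded interval. We set
\[
Q_i^\varepsilon:=\bigcup_{n\ge1}(S_n,D_n],\qquad C^{i,\varepsilon}_t:=\sum_{n:\,S_n<t}R_{S_n}.
\]
Then $Q^\varepsilon_i\uparrow Q_i$ as $\varepsilon\downarrow0$. On $[S_n,D_n]$, the process $L$ is constant and $X=c_iR$. Hence, as an identity between finite sums,
\begin{equation}\label{elementary}
\frac1{c_i}\int_0^t\one_{Q_i^\varepsilon}\,dX=\int_0^t\one_{Q_i^\varepsilon}\,dZ=R_t\one_{Q_i^\varepsilon}(t)-C^{i,\varepsilon}_t.
\end{equation}

\begin{lemma}\label{rays}
For every $t$ and $i$, the variable $R^i_t$ is a.s.\ a measurable function of $(X_s)_{s\le t}$, and $C^{i,\varepsilon}_t\to L_t/3$ in probability as $\varepsilon\downarrow0$. Moreover, $Z$ is a martingale in the filtration generated by $(Z,R^1,R^2,R^3)$, and (\ref{transform}) holds.
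\end{lemma}
\begin{proof}
The proof is given in Section \ref{apprays}.
\end{proof}

We also need one property of the Brownian filtration. A finite random time $\gamma$ is \emph{honest} if, for each $u$, it coincides on $\{\gamma<u\}$ with an $\cF_u$-measurable variable. The $\sigma$-fields $\cF_\gamma$ and $\cF_{\gamma+}$ are generated by the values at $\gamma$ of the optional and of the progressive processes, respectively. The following statement, conjectured by Barlow, was proved in \cite{beksy} by the method of \cite{tsirelson}.

\begin{proposition}[Barlow, \'Emery, Knight, Song and Yor]\label{splitting}
For every honest time $\gamma$ of a Brownian filtration, there is an event $A$ such that $\cF_{\gamma+}=\cF_\gamma\vee\sigma(A)$.
\end{proposition}

Suppose now that $X$ is embeddable, and take $X=B_\tau$. By Lemma \ref{rays}, there are $\GG$-adapted processes $R^1,R^2,R^3,L$ such that $(X,R^1,R^2,R^3,L)$ has the same law as above. We keep the notation $R$, $\cZ$, $Q_i$, $Q_i^\varepsilon$ for this copy. The sets $Q_i^\varepsilon$ and $Q_i$ are $\GG$-predictable, and all integrals below are taken in $\GG$. We reach a contradiction in four steps.

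\medskip
\textbf{STEP 1: Excursions which begin at a jump of the clock.} Since $X$ is a $\GG$-semimartingale, we can let $\varepsilon\downarrow0$ in (\ref{elementary}), by dominated convergence for stochastic integrals. Lemma \ref{rays} gives
\begin{equation}\label{tanaka}
R^i_t=\frac1{c_i}\int_0^t\one_{Q_i}\,dX+\frac13L_t.
\end{equation}
In particular, $R^i$ is a $\GG$-semimartingale.

The set $\{t\in\cZ;\ t>0,\ \tau_t>\tau_{t-}\}$ is the union of the disjoint graphs of countably many $\GG$-stopping times $\alpha_n$. Let $\delta_n:=\inf(\cZ\cap(\alpha_n,\infty))$ and $E:=\bigcup_n(\alpha_n,\delta_n]$. These predictable intervals are disjoint, and $R^i$ vanishes at their finite endpoints. Hence
\[
\int_0^t\one_{(\alpha_n,\delta_n]}\,dR^i=R^i_t\one_{(\alpha_n,\delta_n]}(t),
\]
and summation over $n$ gives $\int_0^t\one_E\,dR^i=R^i_t\one_E(t)$. The measure $dL$ does not charge $E$. Subtracting from (\ref{tanaka}), we get
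\begin{equation}\label{hat}
\hat R^i_t:=R^i_t\one_{E^c}(t)=\frac1{c_i}\int_0^t\one_{Q_i\setminus E}\,dX+\frac13L_t.
\end{equation}
Both sides are c\`adl\`ag, so (\ref{hat}) holds for all $t$ simultaneously.

\medskip
\textbf{STEP 2: Balayage.} Put $g_s:=\sup(\cZ\cap[0,s))$ for $s>0$, and $g_0:=0$. If $k$ is bounded and $\GG$-predictable, then so is $(k_{g_s})$, and
\[
k_{g_t}\hat R^i_t=\int_0^tk_{g_s}\,d\hat R^i_s.
\]
This is the balayage formula of Az\'ema and Yor, see \cite[Chap.~VI, \S4]{ry}, and its proof does not require continuity. Indeed, if $k=\one_{[0,T]}$ for a stopping time $T$, then $k_{g_s}=\one_{\{s\le D\}}$ with $D:=\inf(\cZ\cap(T,\infty))$. The formula then holds because $\hat R^i_D=0$ on $\{D<\infty\}$, and the monotone class theorem gives the general case.

We have $g_s=s$ for all but countably many $s\in\cZ$, hence for $dL$-a.e.\ $s$. By (\ref{hat}),
\begin{equation}\label{balayage}
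k_{g_t}\hat R^i_t=\frac1{c_i}\int_0^tk_{g_s}\one_{Q_i\setminus E}(s)\,dX_s+\frac13\int_0^tk_s\,dL_s.
\end{equation}

\medskip
\textbf{STEP 3: One label can be excluded in advance.} Fix $b>0$. Almost surely $R_b>0$. Let $\kappa$ be the label of the excursion straddling $b$. We claim that there is a $\GG$-predictable process $\ell$ with values in $\{1,2,3\}$ such that
\begin{equation}\label{exclude}
\ell_{g_b}\ne\kappa\quad\text{a.s.\ on }\{g_b>0,\ b\notin E\}.
\end{equation}

Consider the random time
\[
\gamma:=\tau_{g_b}=\sup\{\tau_s;\ s\le b,\ B_{\tau_s}=0\}.
\]
On $\{\gamma<u\}$, it equals $\sup\{\tau_s;\ s\le b,\ \tau_s<u,\ B_{\tau_s\wedge u}=0\}$. This is determined by the c\`adl\`ag process $(\tau_s\wedge u,B_{\tau_s\wedge u})_{s\le b}$ and is measurable for the complete $\sigma$-field $\cF_u$. Thus $\gamma$ is honest in $\FF$.

Let $\tilde Q_i$ be the union of the intervals $(\tau_{S_n},\tau_{D_n}]$ associated with the label $i$, over all $n$ and all rational $\varepsilon>0$. This set is $\FF$-predictable. By the right-continuity of $\tau$, it is the union of the intervals $(\tau_g,\tau_d]$ over the excursions $(g,d)$ with label $i$. These intervals are disjoint for different excursions, and they are nonempty because $X$ is not constant on $[g,d]$. Since $\FF$ is right-continuous, the process
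\[
\Lambda_u:=\limsup_{n\to\infty}\sum_{i=1}^3i\,\one_{\tilde Q_i}(u+1/n)
\]
is $\FF$-progressive. As $\Lambda_\gamma=\kappa$, the label $\kappa$ is $\cF_{\gamma+}$-measurable.

By Proposition \ref{splitting}, there are two $\cF_\gamma$-measurable variables $\kappa',\kappa''$ with $\kappa\in\{\kappa',\kappa''\}$ a.s. The smallest element of $\{1,2,3\}\setminus\{\kappa',\kappa''\}$ can be written as $\tilde\ell_\gamma$, where $\tilde\ell$ is an $\FF$-optional process with values in $\{1,2,3\}$. In the Brownian filtration, optional processes are predictable. Therefore $\ell_s:=\tilde\ell_{\tau_{s-}}$, with $\ell_0:=1$, is $\GG$-predictable. On $\{g_b>0,\ b\notin E\}$, we have $\tau_{g_b-}=\gamma$, which proves (\ref{exclude}).

\medskip
\textbf{STEP 4: The process $L$ vanishes.} Let $0\le a<b$, and put $k^i:=\one_{(a,b]}\one_{\{\ell=i\}}$ with $\ell$ from Step 3. By (\ref{exclude}), $k^i_{g_b}\hat R^i_b=0$ for each $i$. We apply (\ref{balayage}) to $k^i$ at time $b$ and sum over $i$. Since $\sum_ik^i=\one_{(a,b]}$, the result is
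\[
\frac13(L_b-L_a)=-\int_a^bJ_s\,dX_s,\qquad J_s:=\sum_{i=1}^3\frac1{c_i}\,k^i_{g_s}\one_{Q_i\setminus E}(s).
\]
The process $J$ is $\GG$-predictable, and $|J_s|\le\one_{\{a<g_s<s\}}$.

We now add these identities over the intervals $(a,b]=(j/N,(j+1)/N]$, $0\le j<N$. This gives $\GG$-predictable processes $J^N$ on $[0,1]$ such that
\[
\frac13L_1=-\int_0^1J^N_s\,dX_s,\qquad|J^N_s|\le\one_{\{0<s-g_s<1/N\}}.
\]
The integrands are bounded by one and converge to zero pointwise as $N\to\infty$. By dominated convergence for stochastic integrals, $L_1=0$. This contradicts $L_1>0$ and proves Theorem \ref{negative}. \qed

\section{Appendix}

It remains to prove Lemmas \ref{coding} and \ref{rays}.

\subsection{Proof of Lemma \ref{coding}}\label{appcoding}

\begin{proof}
Let $\mathbf{d}\le1$ be a complete metric for the Skorokhod space $\mathcal{S}$, and write $Y_n:=X_{\cdot\wedge t_n}$, so that $Y_0=X$. We choose by induction the times $t_{n+1}$ and Borel maps $h_n:[0,1]\to\mathcal{S}$ and $f_n:\mathcal{S}\times[0,1]\to\mathcal{S}$. They will be such that $h_n(U_n)$ has the law of $Y_n$, and $f_n(y,U_n)$ has the conditional law of $Y_n$ given $Y_{n+1}=y$.

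Suppose that $t_0,\ldots,t_n$ and $f_0,\ldots,f_{n-1}$ have been chosen. Define random maps by
\[
G_{n,n}(y):=y,\qquad G_{m,n}(y):=f_m\big(G_{m+1,n}(y),U_m\big);\quad m<n,
\]
and a pseudometric on $\mathcal{S}$ by
\[
\mathbf{d}_n(y,y'):=\max_{m\le n}\EE\,\mathbf{d}\big(G_{m,n}(y),G_{m,n}(y')\big).
\]
The map $y\mapsto(G_{m,n}(y))_{m\le n}$ is Borel, with values in a space of random variables which is separable for convergence in probability. So there is a finite Borel partition of $\mathcal{S}$ in which one cell has probability at most $2^{-n}$ under the law of $Y_n$, and all the others have $\mathbf{d}_n$-diameter at most $2^{-n}$.

The germ field is trivial. By reverse martingale convergence, we can choose $0<t_{n+1}<t_n\wedge2^{-n}$ so that the conditional law of the cell of $Y_n$, given $Y_{n+1}$, is at mean total variation distance at most $2^{-n}$ from its unconditional law.

Split $U_n$ into three independent uniform variables. The first produces $h_n(U_n)$. The second selects a cell with the conditional law given $Y_{n+1}=y$, maximally coupled with the cell of $h_n(U_n)$. The third selects $f_n(y,U_n)$ inside that cell, again with the conditional law. This completes the induction.

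The variable $h_{n+1}(U_{n+1})$ has the law of $Y_{n+1}$ and is independent of $U_n$. Hence
\[
\EE\,\mathbf{d}_n\big(h_n(U_n),f_n(h_{n+1}(U_{n+1}),U_n)\big)\le3\cdot2^{-n}.
\]
Put $\xi^{m,n}:=G_{m,n}(h_n(U_n))$ for $m\le n$. The maps $G_{m,n}$ are independent of $(U_n,U_{n+1})$, so
\[
\EE\,\mathbf{d}(\xi^{m,n},\xi^{m,n+1})\le3\cdot2^{-n}.
\]
Thus $\xi^{m,n}$ converges a.s., as $n\to\infty$, to a measurable function $\xi^m$ of $(U_l)_{l\ge m}$.

Each $Y_{l+1}$ is a function of $Y_l$, so $Y_n,Y_{n-1},\ldots,Y_0$ is a Markov chain. Consequently $(\xi^{0,n},\xi^{m,n})$ has the law of $(X,Y_m)$ for every $n\ge m$, and so does the limit $(\xi^0,\xi^m)$. Therefore $\xi:=\xi^0$ has the law of $X$, and $\xi_{\cdot\wedge t_m}=\xi^m$ a.s.
\end{proof}

\subsection{Proof of Lemma \ref{rays}}\label{apprays}

\begin{proof}
The zero set of $X$ is $\cZ$, and the label is $3$ exactly when $X<0$. To separate the labels $1$ and $2$, write $\bar\nu(\varepsilon):=\nu((\varepsilon,1])$. We have
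\begin{equation}\label{doubling}
\limsup_{\varepsilon\downarrow0}\bar\nu(\varepsilon/2)/\bar\nu(\varepsilon)\ge2,
\end{equation}
since otherwise $\sum_n2^{-n}\bar\nu(2^{-n})<\infty$, contrary to (\ref{nu}).

By the law of large numbers for the Poisson process, a.s.\ for all rationals $a<b$, the number of jumps of $Z$ larger than $\varepsilon$ in $(a,b]$ is equivalent to $(b-a)\bar\nu(\varepsilon)$ as $\varepsilon\downarrow0$. If $X_t>0$, take rationals $a<b<t$ in the excursion interval containing $t$. Count the jumps of $X$ larger than $\varepsilon$ in $(a,b]$, and divide by $(b-a)\bar\nu(\varepsilon)$. For the label $1$ this ratio tends to one, and for the label $2$ its upper limit is at least two, by (\ref{doubling}). So the label at time $t$, and hence $R^i_t$, is a function of $(X_s)_{s\le t}$.

Given $Z$, the law of the labelled path on $[0,t]$ depends only on $(Z_s)_{s\le t}$. This labelled path is therefore independent of $(Z_{t+s}-Z_t)_{s\ge0}$. Hence $Z$ is a square-integrable martingale, with bracket proportional to $t$, in the filtration of $(Z,R^1,R^2,R^3)$. Letting $\varepsilon\downarrow0$ in (\ref{elementary}), we obtain
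\begin{equation}\label{limitC}
C^{i,\varepsilon}_t\to R^i_t-\int_0^t\one_{Q_i}\,dZ\quad\text{in probability}.
\end{equation}
The complement of $Q_1\cup Q_2\cup Q_3$ is Lebesgue-null. Thus $C^\varepsilon_t:=\sum_iC^{i,\varepsilon}_t$ converges in probability to $R_t-Z_t=L_t$.

The sum $C^\varepsilon_t$ has one term for each excursion which passes above $\varepsilon$ before time $t$, and it depends only on $Z$. Let $M_\varepsilon$ be its largest term. Each term is at most $\varepsilon$ plus a jump of $Z$ made from a level $R_{s-}\le\varepsilon$. For every $\delta>0$, there are finitely many jumps larger than $\delta$ before time $t$, and none is made from level zero. Hence $M_\varepsilon\to0$ a.s. The labels are independent and uniform, so
\[
\EE\Big[\big(C^{i,\varepsilon}_t-C^\varepsilon_t/3\big)^2\,\Big|\,Z\Big]\le M_\varepsilon C^\varepsilon_t\to0\quad\text{in probability}.
\]
Therefore $C^{i,\varepsilon}_t\to L_t/3$ in probability. By (\ref{limitC}), $R^i=\int\one_{Q_i}\,dZ+L/3$. Since $c_1+c_2+c_3=0$, this gives (\ref{transform}).
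\end{proof}

\begin{thebibliography}{99}

\bibitem{beksy} Barlow, M. T., \'Emery, M., Knight, F. B., Song, S. and Yor, M. (1998). Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non browniennes. \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686, 264--305.

\bibitem{bpy} Barlow, M. T., Pitman, J. and Yor, M. (1989). On Walsh's Brownian motions. \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372, 275--293.

\bibitem{bertoin} Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.

\bibitem{burkholder} Burkholder, D. L. (1975). One-sided maximal functions and $H^p$. \emph{J. Funct. Anal.} 18, 429--454.

\bibitem{cl} Ceillier, G. and Leuridan, C. (2014). Filtrations at the threshold of standardness. \emph{Probab. Theory Related Fields} 158, 785--808.

\bibitem{dubins} Dubins, L. E. (1968). On a theorem of Skorohod. \emph{Ann. Math. Statist.} 39, 2094--2097.

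\bibitem{es} \'Emery, M. and Schachermayer, W. (1999). Brownian filtrations are not stable under equivalent time-changes. \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, 267--276.

\bibitem{jacod} Jacod, J. (1979). \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Math. 714. Springer.

\bibitem{monroe72} Monroe, I. (1972). On embedding right continuous martingales in Brownian motion. \emph{Ann. Math. Statist.} 43, 1293--1311.

\bibitem{monroe78} Monroe, I. (1978). Processes that can be embedded in Brownian motion. \emph{Ann. Probab.} 6, 42--56.

\bibitem{nelson} Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} 12, 211--227.

\bibitem{obloj} Ob\l\'oj, J. (2004). The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.} 1, 321--392.

\bibitem{ry} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

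\bibitem{tsirelson} Tsirelson, B. (1997). Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7, 1096--1142.

\bibitem{vershik} Vershik, A. M. (1968). Theorem on lacunary isomorphisms of monotonic sequences of partitions. \emph{Funct. Anal. Appl.} 2, 200--203.

\bibitem{vw} Vidmar, M. and Warren, J. (2026). Can L\'evy processes be embedded into Brownian motion without extra randomness? arXiv:2612.33180.

\end{thebibliography}

\end{document}
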